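\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\Ls}{\mathrm{L}^{\mathrm{s}}}
\newcommand{\Lq}{\mathrm{L}^{\mathrm{q}}}
\newcommand{\Ln}{\mathrm{L}^{\mathrm{n}}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MSG}{\mathrm{MSG}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
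\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The family signature modulo 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the family signature of a fibration with Poincar\'e fibre, in the symmetric $L$-theory of the integers, modulo 8. It follows that the signature of a fibration of oriented Poincar\'e complexes is multiplicative modulo 8 unless the fibre has dimension 2 modulo 4, and that in the remaining case the error is four times an explicit characteristic number. This sharpens the congruences modulo 4 of Hambleton--Korzeniewski--Ranicki and of Randal-Williams, and proves a conjecture of Klaus and Teichner. The resulting moduli are optimal in all positive dimensions, even for smooth fibre bundles.
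\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F^d\to E\to B^b$ be an oriented fibration of Poincar\'e complexes. The signature of $E$ sees little of this fibration: it vanishes if $d$ is odd, and if $d=2n$ it depends only on $B$ and on the local system $\cH$ of lattices $H^n(F;\bZ)/tors$. It equals $\sigma(B)\sigma(F)$ when $\cH$ is constant \cite{CHS}, but not in general \cite{Atiyah}, and one would like to know what the difference can be.

Meyer \cite{Meyer73} showed that the difference is divisible by 4 for surface bundles over surfaces, and Hambleton, Korzeniewski and Ranicki \cite{HKR} did so for all PL fibre bundles. Randal-Williams \cite[Corollary 6.4]{RW} extended this to any Poincar\'e base and any finite Poincar\'e fibre, as an application of his family signature theorem in symmetric $L$-theory. Less is known modulo 8. Rovi \cite{Rovi} identified the difference with four times an Arf invariant formed from the cohomology of $E$ and of $B\times F$, and proved that it vanishes when $\cH/4$ is constant. Klaus and Teichner conjectured that it is enough for the monodromy to act trivially on $H^n(F;\bF_2)$. This conjecture is recorded in \cite[Section 0.1]{RoviThesis}, which also reports a gap in the argument given for $d\equiv 0 \bmod 4$ in \cite{Kor}.

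We will calculate the family signature modulo 8, and deduce that
\[
\sigma(E)-\sigma(B)\sigma(F)\equiv
\begin{cases}
4\int_B c_1(\cH)\, v_{2k}(B)^2 & \text{if $d\equiv 2 \bmod 4$ and $b=4k+2$}\\
0 & \text{otherwise}
\end{cases}
\mod 8,
\]
where $v_{2k}$ is the Wu class. There is no hypothesis on the monodromy, and both base and fibre need only be finitely dominated. When $B$ is a manifold this congruence can be extracted from Meyer's index formula \cite{Meyer72}. A Poincar\'e complex has no rational $L$-class, and torsion characteristic classes of $\cH$ can contribute to its twisted signature. Most of our work goes into showing that they do not. We use the framework of \cite{RW} throughout, and in particular its calculation of the de Rham part of the family signature.

The main results are: the family signature theorem modulo 8 (Theorem \ref{thm:family}); the congruence above (Theorem \ref{thm:main}) and its version for local systems (Theorem \ref{thm:local}); the conjecture of Klaus and Teichner (Corollary \ref{cor:KT}); and the determination of all possible values of $\sigma(E)-\sigma(B)\sigma(F)$ for each $b,d>0$ (Theorem \ref{thm:optimal}).

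\section{Weiss}

We first show that, modulo 8, a twisted signature over a Poincar\'e complex is determined by the family signature. The reason is Weiss's theorem \cite{Weiss} that visible normal $L$-theory satisfies excision.

\subsection{Family signatures}\label{sec:setup}

Poincar\'e complexes are finitely dominated, as in \cite{Wall}, and oriented unless we say otherwise. Base spaces are connected, and a fibration is \emph{oriented} if its monodromy preserves the fundamental class of the fibre. A \emph{lattice} is a finitely generated free abelian group with a unimodular $(-1)^n$-symmetric form; it is \emph{symmetric} if $n$ is even and \emph{symplectic} if $n$ is odd. Let $\cH$ be a local system of lattices. In the symmetric case the vector bundle $\cH_\bR$ splits as a sum $\cH^+\oplus\cH^-$ of positive and negative definite subbundles. In the symplectic case it has a compatible complex structure, and so Chern classes $c_i(\cH)$.

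If the base is a Poincar\'e complex $B^b$ and $4$ divides $b+2n$, then $\sigma(B;\cH)$ denotes the signature of the cup product form on $H^{b/2}(B;\cH_\bR)$; in other dimensions it is zero. (Its sign in the symplectic case depends on conventions, and will not matter.) For an oriented fibration $F^d\to E\to B$ of Poincar\'e complexes, Meyer's theorem \cite{Meyer72}, \cite[Section 2.4]{RW} says that
\begin{equation}\label{eq:Meyer}
\sigma(E)=\begin{cases}\sigma(B;\cH) & \text{if $d=2n$, where $\cH=\cH^n(F;\bZ)/tors$}\\ 0&\text{if $d$ is odd.}\end{cases}
\end{equation}

A local system $C$ of $d$-dimensional symmetric Poincar\'e complexes over $\bZ$ on a space $X$ has a class $[C]\in \Ls(\bZ)^{-d}(X)$. For a local system of lattices we write $[\cH]$ for the class of $\cH[-n]$. The \emph{family signature} $\sig(\pi)$ of an oriented fibration $\pi$ with Poincar\'e fibre is the class of its fibrewise cochains $C^*(F)$. When $d=2n$ the algebraic surgery of \cite[Section 4.8]{RW}, which only needs these complexes to be perfect, gives a cobordism of local systems from $C^*(F)$ to $\cH[-n]$. Thus
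\begin{equation}\label{eq:surgery}
\sig(\pi)=[\cH].
\end{equation}

Write $\bfL=\Ls(\bZ)_{(2)}$. Its homotopy ring is $\bZ_{(2)}[x^{\pm1},e]/(2e,e^2)$, with $|x|=4$ and $|e|=1$, and we often suppress powers of $x$. We use the splitting of Taylor and Williams \cite{TW}, as described in \cite[Sections 5.1 and 5.3]{RW}. It consists of maps of spectra
\[
\ell\colon \bfL\lra \Ls(\bR)_{(2)}\simeq \bigoplus_i \mathrm{H}\bZ_{(2)}[4i],\qquad r\colon \bfL\lra\bigoplus_i \mathrm{H}\bF_2[4i+1],
\]
which on homotopy groups are the signature and the de Rham invariant. For finitely dominated $X$ they give an isomorphism
\begin{equation}\label{eq:coords}
(\ell,r)\colon \bfL^{-d}(X)\overset{\sim}\lra H^{4*-d}(X;\bZ_{(2)})\oplus H^{4*+1-d}(X;\bF_2).
\end{equation}
We write $\ell_j$ and $r_j$ for the components of cohomological degree $j$.

\subsection{The normal fundamental class}

Normal $L$-theory is defined by the cofibre sequence
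\begin{equation}\label{eq:normal}
\Lq(\bZ)\lra\Ls(\bZ)\lra\Ln(\bZ).
\end{equation}
It is 2-local, and $\pi_{4i}\Ln(\bZ)=\bZ/8$ records the signature modulo 8. Ranicki's symmetric and normal orientations form a commutative square of homotopy ring spectra (\cite[p.\ 290]{RanTSO}, \cite[Section 3]{HLN})
\begin{equation}\label{eq:square}
\begin{tikzcd}
\MSO \arrow[r,"\sigma^\rs"] \arrow[d] & \Ls(\bZ)\arrow[d]\\
\MSG \arrow[r,"\sigma^\rn"] & \Ln(\bZ).
\end{tikzcd}
\end{equation}
The Spivak fibration of a Poincar\'e complex $B^b$ gives a class $[B]\in\MSG_b(B)$, and we write $[B]_\rn\in\Ln(\bZ)_b(B)$ for its image. If $B$ is a closed topological manifold then $[B]_\rn$ lifts to the fundamental class $[B]_\rs\in\Ls(\bZ)_b(B)$.

\begin{proposition}\label{prop:pairing}
Let $\cH$ be a local system of $(-1)^n$-symmetric lattices over a Poincar\'e complex $B^b$. Then $\langle[\cH],[B]_\rn\rangle\in\pi_{b+2n}\Ln(\bZ)$ is the class of the symmetric Poincar\'e complex $C^*(B;\cH[-n])$. In particular it is $\sigma(B;\cH)$ modulo 8 if $4$ divides $b+2n$. If $B$ is a closed manifold then the class of this complex in $\pi_{b+2n}\Ls(\bZ)$ is $\langle[\cH],[B]_\rs\rangle$.
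\end{proposition}

\begin{proof}
For a space $Y$ let $\mathrm{L}^{\mathrm{vq}}(Y)\to\mathrm{L}^{\mathrm{vs}}(Y)\to\mathrm{L}^{\mathrm{vn}}(Y)$ be the cofibre sequence of visible quadratic, symmetric and normal $L$-spectra, formed from compact local systems of chain complexes on $Y$. For a point it is \eqref{eq:normal}. We use the following results of Weiss and Ranicki (\cite{Weiss}, \cite[Sections 9, 15, 19]{RanBook}), which are collected in \cite[Section 2]{HLWW}.
\begin{enumerate}[(a)]
\item The assembly map $Y_+\wedge\Ln(\bZ)\to\mathrm{L}^{\mathrm{vn}}(Y)$ is an equivalence.
\item Poincar\'e duality makes the constant local system $\bZ[-b]$ into a class $\sigma^{\mathrm{v}}(B)\in\pi_b\mathrm{L}^{\mathrm{vs}}(B)$, whose image in $\pi_b\mathrm{L}^{\mathrm{vn}}(B)$ is the assembly of $[B]_\rn$.
\item If $B$ is a closed manifold then $\sigma^{\mathrm{v}}(B)$ is the assembly of $[B]_\rs$.
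\end{enumerate}
These are usually stated for finite complexes and free modules. Passing to projective modules changes $\mathrm{L}^{\mathrm{vq}}$ and $\mathrm{L}^{\mathrm{vs}}$ by the same Rothenberg term, so does not change $\mathrm{L}^{\mathrm{vn}}$. Statement (b) for $B$ then follows from (b) for the homotopy finite complex $B\times S^1$, as the product with $[S^1]$ is injective.

For $Y$ a space over $B$ consider the exact functor
\[
\Phi(M)=\operatorname*{colim}_Y\,(M\otimes\cH[-n])
\]
to perfect complexes over $\bZ$. The diagonal of $Y$ and the form on $\cH$ give a $C_2$-equivariant map from bilinear forms on $M$ to $2n$-dimensional bilinear forms on $\Phi(M)$, and $\Phi$ commutes with duality because $\cH$ is unimodular. Taking homotopy orbits and homotopy fixed points, and remembering only the symmetric form underlying a visible one, we obtain a map of cofibre sequences
\[
\Phi\colon \mathrm{L}^{\mathrm{v}\bullet}(Y)\lra\Sigma^{-2n}\mathrm{L}^{\bullet}(\bZ),\qquad \bullet=\mathrm{q},\rs,\rn,
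\]
natural in $Y$. It sends $\sigma^{\mathrm{v}}(B)$ to $C_*(B;\cH)[-b-n]\simeq C^*(B;\cH[-n])$, with its cup product form.

By naturality, the composition of $\Phi$ with the assembly map of $B$ is adjoint to the family of maps $-\otimes\cH_y[-n]$ indexed by $y\in B$. The tensor product of forms is what makes \eqref{eq:normal} a sequence of $\Ls(\bZ)$-modules \cite{CDH1,CDH4}, so this composition is the pairing with $[\cH]$. Now apply (b) and (c).
\end{proof}

If $W$ is a stably framed closed manifold then $[W]_\rs$ comes from stable homotopy. The signature and de Rham invariant of $C^*(W;\cH[-n])$ are therefore
\begin{equation}\label{eq:framed}
\int_W\ell[\cH]\qquad\text{and}\qquad\int_W r[\cH].
\end{equation}

\subsection{Two calculations}

We will need to pair $[B]_\rn$ with two kinds of classes. For $w\in H^1(B;\bF_2)$ let $\bZ^w$ be the positive definite local system of rank one with monodromy $w$. The first calculation is the classical evenness of the Browder--Livesay form.

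\begin{lemma}\label{lem:double}
For any Poincar\'e complex $B$ we have $\sigma(B;\bZ^w)\equiv\sigma(B)\bmod 8$.
\end{lemma}

\begin{proof}
We may suppose that $b=4k$ and $w\neq0$. Let $\widetilde B\to B$ be the associated double cover, with deck transformation $\tau$. The form $\int_{\widetilde B}y\cdot\tau^*z$ on $H^{2k}(\widetilde B;\bZ)/tors$ is symmetric and unimodular. Splitting real cohomology into eigenspaces of $\tau^*$ shows that its signature is $\sigma(B)-\sigma(B;\bZ^w)$. As $y$ has even degree, $y\cdot\tau^*y$ is pulled back from the Evens norm of $y$, a class in $H^{4k}(B;\bZ)$ with untwisted coefficients. The form is therefore even, so its signature is divisible by 8.
\end{proof}

For $c\in H^2(X;\bZ)$ let $\widehat c\in\bfL^{-2}(X)$ be the class with $\ell(\widehat c)=c$ and $r(\widehat c)=0$.

\begin{lemma}\label{lem:codim2}
If $B$ is a Poincar\'e complex of dimension $4k+2$ and $c\in H^2(B;\bZ)$, then
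\[
\langle\widehat c,[B]_\rn\rangle\equiv\int_B c\, v_{2k}(B)^2\mod 2.
\]
\end{lemma}

\begin{proof}
Let $h\in H^2(\CP^N;\bZ)$ and $t\in\MSO^2(\CP^N)$ be the Euler classes of $\mathcal{O}(1)$. Rationally $\ell\circ\sigma^\rs$ is the multiplicative class $\cL^{-1}U$, where $U$ is the Thom class and $\cL$ is the Hirzebruch class. The cohomology of $\CP^N$ is torsion-free and even, so $\sigma^\rs(t^j)$ has $\ell=\tanh(h)^j$ and $r=0$. Inverting the power series $\tanh$ gives
\[
\widehat h=\sum_{j\text{ odd}}\tfrac1j\,\sigma^\rs(t^j).
\]
Pull this back along a map $B\to\CP^N$ classifying $c$. By \eqref{eq:square} we have $\langle\sigma^\rs(t^j),[B]_\rn\rangle=\sigma^\rn\langle t^j,[B]\rangle$.

Modulo 2, the map $\sigma^\rn$ on $\pi_{4*}\MSG$ is given by the class $V^2U$, where $V$ is the total Wu class (\cite[Theorem I]{BM}, \cite{TW}; see \cite[Sections 6.1 and 6.2]{RW}). This class is multiplicative, and on $\MSO$ it is the reduction of $\cL^{-1}U$. Hence $\sigma^\rn\langle t^j,[B]\rangle\equiv\int_B\tanh(c)^j\,V(B)^2 \bmod 2$. Summing over $j$ gives $\int_B c\,V(B)^2$, as required.
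\end{proof}

\section{Karoubi}

We now determine $\ell[\cH]$, including its torsion. The tools are two comparison theorems in hermitian $K$-theory, due to Karoubi and to Berrick and Karoubi.

\subsection{The signature classes of a local system}

Write $s_j(c)$ and $s_j(p)$ for the $j$th Newton polynomial in the Chern and in the Pontrjagin classes.

\begin{proposition}\label{prop:ell}
Let $\cH$ be a local system of lattices, with fibre $H$, over a finitely dominated space $X$. The following identities hold in $H^*(X;\bZ_{(2)})$.
\begin{enumerate}[(i)]
\item If $\cH$ is symplectic then $\ell_{2j}[\cH]=\pm\frac{2^{j+1}}{j!}\,s_j(c(\cH))$ for all odd $j$.
\item If $\cH$ is symmetric then $\ell_0[\cH]=\sigma(H)$, and $\ell_{4j}[\cH]=\frac{2^{2j+2}}{(2j)!}\,s_j(p(\cH^+))$ for all $j>0$.
\end{enumerate}
\end{proposition}

\begin{remark}
The idea of using Karoubi's theorem comes from the proof of \cite[Theorem 5.5]{RW}, though we will not rely on that result. Part (i) is its symplectic case, normalised to agree with Meyer's formula; the normalisation written there is twice ours. Part (ii) gains a factor of 2 over the divisibility in \cite[Lemma 5.4]{RW}, and its proof uses that $\cH$ is integral rather than just real.
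\end{remark}

As $X$ is finitely dominated, it suffices to prove these identities with coefficients in the 2-adic integers $\bZ_2$.

\subsection{Real local systems}

Let $G^+$ and $G^-$ be the identity components of the group completions of the discrete groupoids of nondegenerate symmetric and skew-symmetric real forms. Karoubi's theorem (\cite[p.\ 260]{Karoubi}) says that the maps of $H$-spaces
\[
G^+\lra BO\times BO,\qquad G^-\lra BU,
\]
classifying $(\cV^+,\cV^-)$ and the complex bundle $\cV$ respectively, are isomorphisms on $\bF_2$-homology. They and their squares are therefore isomorphisms on $\bZ_2$-cohomology. The map $\ell$ factors through $\Ls(\bR)$, whose infinite loop structure is induced by orthogonal sum. So each $\ell_j$ with $j>0$ is a primitive class on $G^\pm$, and hence is pulled back from a unique primitive class on $BO\times BO$ or $BU$.

To identify these classes we evaluate them on examples. By \cite{Meyer73} there is a symplectic local system $\cK$ over a closed surface $\Sigma$ with $\sigma(\Sigma;\cK)\neq0$. Its $j$th external tensor power is a local system of $(-1)^j$-symmetric lattices, with nonzero twisted signature, over the stably framed manifold $W=\Sigma^j$. By \eqref{eq:framed} and Meyer's formula (\cite{Meyer72}, \cite[eq.\ (2.1)]{RW}) we have
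\begin{equation}\label{eq:test}
\int_W\ell_{2j}[\cK^{\boxtimes j}]=2^j\int_W\ch_j(\xi)\neq0,
\end{equation}
up to a conventional sign if $j$ is odd. Here Meyer's class $\xi$ is $(\cH^+-\cH^-)\otimes\bC$ for a symmetric system $\cH$, and $\overline{\cH}_\bR-\cH_\bR$ for a symplectic one.

The primitives in $H^{2j}(BU;\bZ_2)$ are the multiples of $s_j(c)=j!\,\ch_j$. For odd $j$ we have $\ch_j(\xi)=-2\ch_j(\cH_\bR)$, so \eqref{eq:test} determines the multiple and proves Proposition \ref{prop:ell}\,(i).

In the symmetric case, negating the form acts by $-1$ on $\Ls(\bR)$ and exchanges the two factors of $BO\times BO$. There is therefore a primitive class $\alpha\in H^{4j}(BO;\bZ_2)$ with
\begin{equation}\label{eq:alpha}
\ell_{4j}[\cH]=\alpha(\cH^+)-\alpha(\cH^-)=2\alpha(\cH^+)-\alpha(\cH_\bR).
\end{equation}
Modulo torsion $\alpha$ is a multiple of $s_j(p)$. The degree $4j$ Chern character of a complexification is $2s_j(p)/(2j)!$, so by \eqref{eq:test} the multiple is $2^{2j+1}/(2j)!$. All torsion in $H^*(BO;\bZ_2)$ has order 2, and hence
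\[
2\alpha=\tfrac{2^{2j+2}}{(2j)!}\,s_j(p).
\]

\subsection{Reduction modulo 3}

In view of \eqref{eq:alpha}, the following lemma completes the proof of Proposition \ref{prop:ell}.

\begin{lemma}
If $\cH$ is a local system of symmetric lattices then $\alpha(\cH_\bR)=0$.
\end{lemma}

\begin{proof}
Firstly, suppose that $\cH$ is a permutation system, with the permuted basis orthonormal. The functor from finite sets to lattices is symmetric monoidal, so $[\cH]$ is in the image of stable cohomotopy. Every map from the sphere spectrum to $\mathrm{H}\bZ_{(2)}[4j]$ is null for $j>0$, so $\ell_{4j}[\cH]=0$. As $\cH^-=0$, equation \eqref{eq:alpha} gives $\alpha(\cH_\bR)=0$.

Secondly, let $O_m(\bZ)=\{\pm1\}\wr\Sigma_m$ act on $\bR^m$. This representation is the difference of the permutation representations on the $2m$ vectors $\pm e_i$ and on the $m$ coordinate lines. As $\alpha$ is additive, it vanishes on this representation too.

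Thirdly, Berrick and Karoubi \cite{BK} construct a square of Grothendieck--Witt spaces of symmetric forms
\[
\begin{tikzcd}
\Omega^\infty_0\GW(\bZ[\tfrac12]) \arrow[r]\arrow[d] & \Omega^\infty_0\GW^{top}(\bR)\simeq BO\times BO \arrow[d,"\oplus"]\\
\Omega^\infty_0\GW(\bF_3)\arrow[r] & \Omega^\infty_0\GW^{top}(\bC)\simeq BO
\end{tikzcd}
\]
which commutes after 2-completion. Pulling $\alpha$ back along the bottom map gives a $\bZ_2$-valued characteristic class $\gamma$ of local systems of nondegenerate symmetric forms over $\bF_3$. It is unchanged by adding constant forms, and $\gamma(\cH/3)=\alpha(\cH_\bR)$ for every local system of symmetric lattices.

Every nondegenerate form over $\bF_3$ is an orthogonal summand of the standard form of some odd rank $m=2g+1$, so it suffices to show that $\gamma$ vanishes on $BO_m(\bF_3)$. By the second step it vanishes on the subgroup $O_m(\bZ)$. The orders of these two groups are
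\[
2\cdot3^{g^2}\prod_{i=1}^g(3^{2i}-1)\qquad\text{and}\qquad 2^{2g+1}(2g+1)!,
\]
and both have 2-adic valuation $3g+1+\nu_2(g!)$. The subgroup thus has odd index, and restriction to it is injective on $\bZ_2$-cohomology.
\end{proof}

\section{Wu}

We turn to the other coordinate $r[\cH]$. By \cite[Theorem 5.6]{RW} it is concentrated in a single degree:
\begin{enumerate}[(i)]
\item If $\cH$ is symmetric then $r[\cH]=r_1(\cH)$ has degree 1. It assigns to a loop with monodromy $\phi$ the parity of $\dim_{\bF_2}(\bF_2\otimes tors\,\mathrm{coker}(1-\phi))$. In particular $r_1(\bZ^w)=w$.
\item If $\cH$ is symplectic then $r[\cH]=r_3(\cH)$ has degree 3, and is pulled back from the nonzero element of $H^3(BSp_\infty(\bZ);\bF_2)=\bF_2$.
\end{enumerate}
Randal-Williams shows that $r_3$ vanishes for topological fibre bundles \cite[Proposition 6.8]{RW}, using that they have a vertical tangent microbundle of dimension $d$. We will show that it vanishes for all Poincar\'e fibrations. In this section cohomology has $\bF_2$-coefficients, and Poincar\'e complexes other than the fibre need not be orientable.

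\subsection{The fibrewise diagonal}

Let $\pi\colon E\to M$ be an oriented fibration with $d$-dimensional Poincar\'e fibre over a closed manifold. It has an oriented fibrewise Spivak fibration $\nu_\pi$, natural under pullback, and $E$ is a Poincar\'e complex with $\nu_E\simeq\pi^*\nu_M*\nu_\pi$ \cite[Addendum C, Corollary F, Theorem I]{Klein}. Write $w(\pi)=w(\nu_\pi)^{-1}$, so that $w(E)=\pi^*w(M)\cdot w(\pi)$. The following is a fibrewise form of the familiar description of Stiefel--Whitney classes by the diagonal class.

\begin{lemma}\label{lem:SW}
We have $w_i(\pi)=0$ for all $i>d$.
\end{lemma}

\begin{proof}
For a map $f\colon X\to Y$ of Poincar\'e complexes, Wu's formula $\Sq(V)=w$ implies that the Gysin map satisfies $\Sq(f_!1)=f_!(f^*w(Y)/w(X))$. Apply this to the diagonal $\Delta\colon E\to E\times_ME$. The projection $p_1$ is the pullback of $\pi$ along itself, so $w(E\times_ME)=p_1^*w(E)\cdot p_2^*w(\pi)$, and we obtain $\Sq(\Delta_!1)=\Delta_!w(\pi)$. As $p_1\Delta$ is the identity, this gives
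\[
w_i(\pi)=(p_1)_!\,\Sq^i(\Delta_!1).
\]
The class $\Delta_!1$ has degree $d$, so the right-hand side vanishes for $i>d$.
\end{proof}

\subsection{A formula for $r_3$}

\begin{lemma}\label{lem:r3formula}
Let $\pi\colon E\to M$ be an oriented fibration over a closed 3-manifold, with Poincar\'e fibre of dimension $2n$, where $n$ is odd. Then
\[
\int_M r_3(\cH)=\int_E v_{n+1}(E)\cdot\Sq^1v_{n+1}(E).
\]
\end{lemma}

\begin{proof}
Let $C$ be any local system on $M$ of $2n$-dimensional symmetric Poincar\'e complexes over $\bZ$, and set $P=C^*(M;C)$. Whether or not $M$ is orientable, $P/2$ is a $(2n+3)$-dimensional symmetric Poincar\'e complex over $\bF_2$. It has an algebraic Wu class $v\in H^{n+1}(P/2)$, characterised by $v\cdot y=y\smile_1y$ for $y\in H^{n+2}(P/2)$ \cite{RanATS}. Using the Bockstein $\beta$ of $P$, define
\[
D(M;C)=v\cdot\beta v\in\bF_2.
\]
For $C=C^*(F)$ this is the right-hand side of the claimed formula.

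The number $D$ is additive. It vanishes if $P/2$ bounds a Poincar\'e pair over $\bF_2$ whose underlying chain map is the reduction of a map $Q\to P$ over $\bZ$: the class $v$ is then the restriction of the Wu class of the pair, so both $v$ and $\beta v$ lie in the isotropic image of $H^*(Q/2)$. It follows that $D$ is unchanged by unoriented bordisms of $(M,C)$ and by cobordisms of $C$. In particular $D(M;C^*(F))=D(M;\cH[-n])$, and it remains to prove that
\begin{equation}\label{eq:D}
D(M;\cH[-n])=\int_Mr_3(\cH)
\end{equation}
for every symplectic local system $\cH$.

Suppose first that $M$ is oriented, so that $P$ is Poincar\'e over $\bZ$. By the invariance just explained, $v\cdot\beta v$ defines a homomorphism on $\pi_{2n+3}\Ls(\bZ)=\bZ/2$. It agrees with the de Rham invariant on closed oriented manifolds \cite{LMP}, such as $SU(3)/SO(3)\times\CP^{n-1}$, which represents the generator. So it is the de Rham invariant. As $M$ is parallelisable, \eqref{eq:D} follows from \eqref{eq:framed}.

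In general both sides of \eqref{eq:D} are homomorphisms on the unoriented bordism group $\mathfrak{N}_3(BSp_{2g}(\bZ))$. Neither changes on adding a constant lattice, since $\mathfrak{N}_3=0$, so we may take $g$ to be large. Then $Sp_{2g}(\bZ)$ has first integral homology $0$ and second integral homology $\bZ$. Hence
\[
\mathfrak{N}_3(BSp_{2g}(\bZ))\cong H_3(BSp_{2g}(\bZ);\bZ)\otimes\bF_2,
\]
and this group is generated by oriented manifolds.
\end{proof}

\subsection{Vanishing for fibrations}

\begin{theorem}\label{thm:r3}
If $\pi$ is an oriented fibration with Poincar\'e fibre of dimension $2n\equiv2\bmod4$, over any base, then $r_3(\cH)=0$.
\end{theorem}

\begin{proof}
Every class in third homology with $\bF_2$-coefficients is represented by a closed 3-manifold $M$, so we may take $M$ as the base. With Lemmas \ref{lem:SW} and \ref{lem:r3formula} in hand we can follow the calculation in \cite[Proposition 6.8]{RW}.

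Define $u$ by $\Sq(u)=w(\pi)$. This is the Wu class of the oriented spherical fibration $\nu_\pi$, so it is concentrated in even degrees. As $V(E)=(1+\pi^*w_1(M))\cdot u$, we have $u_{2i}=v_{2i}(E)$. Since $E$ has dimension $2n+3$, it follows that $u_j=0$ for $j>n+1$. Lemma \ref{lem:SW} and instability now give
\[
0=w_{2n+1}(\pi)=\Sq^nu_{n+1}.
\]
The Adem relation $\Sq^2\Sq^n=\Sq^{n+1}\Sq^1+\binom{n-1}{2}\Sq^{n+2}$ and instability then give $\Sq^{n+1}\Sq^1u_{n+1}=0$. By Lemma \ref{lem:r3formula} and the definition of the Wu class,
\[
\int_Mr_3(\cH)=\int_Ev_{n+1}(E)\cdot\Sq^1u_{n+1}=\int_E\Sq^{n+1}\Sq^1u_{n+1}=0.\qedhere
\]
\end{proof}

\section{The family signature theorem modulo 8}

We now combine the last three sections. For odd-dimensional fibres the family signature is constant \cite[Theorem 5.2]{RW}, so we only discuss even-dimensional ones.

\subsection{The family signature}

By Legendre's formula $\nu_2(2^j/j!)$ is the number of ones in the binary expansion of $j$. The coefficients in Proposition \ref{prop:ell} are therefore all divisible by 8 in $\bZ_{(2)}$, apart from the coefficient $\pm4$ of $c_1(\cH)$. Using the isomorphism \eqref{eq:coords} and the description of $r[\cH]$ in the last section, we find that for any local system of lattices over a finitely dominated space $X$
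\begin{equation}\label{eq:classes}
[\cH]\equiv\begin{cases}
\sigma(H)-1+[\bZ^{r_1(\cH)}] & \text{if $\cH$ is symmetric}\\
4\,\widehat{c_1(\cH)}+\rho & \text{if $\cH$ is symplectic}
\end{cases}\mod 8\,\bfL^*(X).
\end{equation}
Here $\rho$ is the class with $\ell(\rho)=0$ and $r(\rho)=r_3(\cH)$, so $2\rho=0$.

\begin{theorem}[Family signature theorem modulo 8]\label{thm:family}
Let $\pi$ be an oriented fibration over a finitely dominated space $X$, with Poincar\'e fibre $F$ of even dimension $d$. Then
\[
\sig(\pi)\equiv\begin{cases}
\sigma(F)-1+[\bZ^{r_1(\cH)}] & \text{if $d\equiv0\bmod4$}\\
4\,\widehat{c_1(\cH)} & \text{if $d\equiv2\bmod4$}
\end{cases}\mod 8\,\bfL^{-d}(X).
\]
More precisely, $\ell(\sig(\pi))$ is given by Proposition \ref{prop:ell}, and $r(\sig(\pi))$ is $r_1(\cH)$ in the first case and zero in the second.
\end{theorem}

\begin{proof}
Combine \eqref{eq:surgery}, \eqref{eq:classes} and Theorem \ref{thm:r3}.
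\end{proof}

\subsection{Signatures of local systems and of fibrations}

\begin{theorem}\label{thm:local}
Let $\cH$ be a local system of lattices, with fibre $H$, over a Poincar\'e complex $B$.
\begin{enumerate}[(i)]
\item If $\cH$ is symmetric then $\sigma(B;\cH)\equiv\sigma(B)\sigma(H)\bmod8$.
\item If $\cH$ is symplectic and $B$ has dimension $4k+2$ then $\sigma(B;\cH)$ is divisible by 4. If moreover $r_3(\cH)=0$, or $B$ is a closed topological manifold, then
\[
\sigma(B;\cH)\equiv4\int_Bc_1(\cH)\,v_{2k}(B)^2\mod8.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) we may suppose that $\dim B$ is divisible by 4. In both cases we pair \eqref{eq:classes} with $[B]_\rn$ and apply Proposition \ref{prop:pairing}. The pairing takes values in $\bZ/8$, so it kills $8\,\bfL^*(B)$. In case (i) we obtain
\[
\sigma(B;\cH)\equiv(\sigma(H)-1)\sigma(B)+\sigma(B;\bZ^{r_1(\cH)})\mod 8,
\]
and Lemma \ref{lem:double} finishes the argument. In case (ii) Lemma \ref{lem:codim2} gives
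\[
\sigma(B;\cH)\equiv4\int_Bc_1(\cH)\,v_{2k}(B)^2+\langle\rho,[B]_\rn\rangle\mod8.
\]
The last term is killed by 2, so lies in $4\bZ/8$, and it vanishes if $r_3(\cH)=0$. If $B$ is a manifold then it is the reduction of $\langle\rho,[B]_\rs\rangle$, a torsion element of $\bZ_{(2)}$, so again vanishes.
\end{proof}

We do not evaluate $\langle\rho,[B]_\rn\rangle$ for an arbitrary symplectic local system over a Poincar\'e complex. By Theorem \ref{thm:r3} this term does not arise for fibrations.

\begin{theorem}\label{thm:main}
Let $F^d\to E\to B^b$ be an oriented fibration of finitely dominated oriented Poincar\'e complexes. If $d\equiv2\bmod4$ and $b=4k+2$ then
\[
\sigma(E)\equiv4\int_Bc_1(\cH)\,v_{2k}(B)^2\mod8.
\]
In all other dimensions $\sigma(E)\equiv\sigma(B)\sigma(F)\bmod8$.
\end{theorem}

\begin{proof}
If $d$ is odd, or $b+d$ is not divisible by 4, then $\sigma(E)$ and $\sigma(B)\sigma(F)$ both vanish by \eqref{eq:Meyer}. Otherwise $\sigma(E)=\sigma(B;\cH)$, and we apply Theorems \ref{thm:local} and \ref{thm:r3}.
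\end{proof}

\section{Examples and applications}

\subsection{The conjecture of Klaus and Teichner}

For $d\equiv0\bmod4$, Theorem \ref{thm:main} gives the conclusion of the conjecture without its hypothesis. For $d\equiv2\bmod4$ a weaker hypothesis suffices.

\begin{corollary}\label{cor:KT}
Let $F^{2n}\to E\to B$ be an oriented fibration of Poincar\'e complexes. If $\pi_1(B)$ acts trivially on $H^n(F;\bF_2)$ then
\[
\sigma(E)\equiv\sigma(B)\sigma(F)\mod8.
\]
For odd $n$ it is enough that $\pi_1(B)$ preserves a quadratic refinement of the intersection form on $(H^n(F;\bZ)/tors)\otimes\bF_2$.
\end{corollary}

\begin{proof}
We may suppose that $n$ is odd. The local system $\cH/2$ is a subquotient of $\cH^n(F;\bF_2)$, so the first hypothesis implies the second. Adding a constant symplectic plane does not change $c_1(\cH)$ and lets us arrange that the refinement has Arf invariant zero. The monodromy then lies in the theta subgroup $\Gamma_{1,2}\leq Sp_{2g}(\bZ)$.

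For $\phi=\left(\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right)\in\Gamma_{1,2}$ the theta constant on Siegel space satisfies
\[
\vartheta(\phi\tau)=\zeta_\phi\det(R\tau+S)^{1/2}\,\vartheta(\tau),\qquad\zeta_\phi^8=1
\]
\cite[Chapter II, \S5]{Mumford}. So $\vartheta(\phi\tau)/\vartheta(\tau)$ is a nowhere zero automorphy factor whose eighth power is $\det(R\tau+S)^4$. Siegel space is contractible, and the factor $\det(R\tau+S)$ defines the determinant line of the complex bundle $\cH_\bR$, up to duality. Hence $4c_1(\cH)\in8H^2(B;\bZ)$. By Theorem \ref{thm:family} the class $\sig(\pi)$ is divisible by 8, and so by Proposition \ref{prop:pairing} and \eqref{eq:Meyer} we have $\sigma(E)\equiv0\bmod 8$.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:optimal}
Let $b,d>0$. As $F^d\to E\to B^b$ ranges over all oriented fibrations of Poincar\'e complexes, the set of values of $\sigma(E)-\sigma(B)\sigma(F)$ is
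\[
\begin{cases}
4\bZ & \text{if $b\equiv d\equiv2\bmod4$}\\
8\bZ & \text{if $b\equiv d\equiv0\bmod4$}\\
0 & \text{otherwise.}
\end{cases}
\]
Every one of these values is attained by a smooth bundle of closed manifolds.
\end{theorem}

\begin{proof}
No other values occur, by Theorem \ref{thm:main} and \eqref{eq:Meyer}. The difference is additive on the oriented bordism of $B\mathrm{Diff}^+(F)$, and it is unchanged by multiplying the base or the fibre by $\CP^{2i}$. So it suffices to realise 4 when $b=d=2$, which was done by Meyer \cite{Meyer73}, and to realise 8 when $b=d=4$.

Let $\mathrm{MTU}(2)$ be the Thom spectrum of the negative of the tautological bundle over $BU(2)$, and let $Q$ be the cofibre of the stabilisation map $\mathrm{MTU}(2)\to\Sigma^{-4}\mathrm{MU}$. A map $\Sigma^\infty_+\CP^2\to\Sigma^{-4}\mathrm{MU}$ is a bordism class of stably complex 8-manifolds $f\colon N\to\CP^2$. Write $T=TN-f^*T\CP^2$, and $h$ for the pullback of the hyperplane class.

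\vspace{1ex}
\noindent\textbf{Claim.} This map lifts to $\mathrm{MTU}(2)$ if $\int_Nh\,c_3(T)=\int_Nc_4(T)=\int_Nc_1(T)c_3(T)=0$.

\begin{proof}[Proof of Claim]
The obstruction lies in $\pi_0$ of the mapping spectrum $Z=\mathrm{map}(\Sigma^\infty_+\CP^2,Q)$. The cohomology of $Q$ is the ideal $(c_3,c_4,\ldots)$ times a Thom class of degree $-4$. So $Z$ has only even cells, starting with one of dimension $-2$ and three of dimension $0$, and the three numbers are the coordinates of the Hurewicz image of the obstruction. Since $\Sq^2$ is nontrivial on $\CP^2$, some 0-cell is attached by $\eta$. The 0-skeleton of $Z$ is thus $\Sigma^{-2}C\eta\vee S^0\vee S^0$, and so $\pi_0Z$ injects into $H_0(Z;\bZ)$.
\end{proof}

Consider the complex bordism classes
\[
X=18[\CP^4]-10[\CP^2\times\CP^2],\qquad Y=30[\CP^3]-15[(\CP^1)^3].
\]
The numbers $(c_4,c_1c_3,\sigma)$ are $(5,50,1)$ for $\CP^4$ and $(9,54,1)$ for $\CP^2\times\CP^2$, so are $(0,360,8)$ for $X$. The numbers $(c_3,c_1c_2)$ are $(4,24)$ for $\CP^3$ and $(8,24)$ for $(\CP^1)^3$, so are $(0,360)$ for $Y$. Let $N=X\sqcup(Y\times\CP^1)$, with $f$ constant on $X$ and the projection to a line on $Y\times\CP^1$. On the second piece $c(T)=c(Y)(1-h)$. The three numbers of the Claim are therefore
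\[
c_3[Y],\qquad c_4[X]-c_3[Y],\qquad c_1c_3[X]-c_1c_2[Y]-c_3[Y],
\]
and they all vanish. On the second piece the Pontrjagin classes of $T$ are pulled back from $Y$, so $\int_N\cL_2(T)=\sigma(X)=8$. Forgetting complex structures, we obtain a map $\CP^2\to\Omega^\infty\mathrm{MTSO}(4)$ on which the class $\kappa_{\cL_2}$ takes the value 8.

By a theorem of Galatius and Randal-Williams \cite[Theorem 1.5]{GRW}, which is valid in dimension 4, the integral homology of $\Omega^\infty\mathrm{MTSO}(4)$ is that of the moduli space of simply-connected non-spin oriented 4-manifolds with boundary $S^3$, stabilised by connected sum with $S^2\times S^2$. Represent our homology class by a closed oriented 4-manifold $B$ mapping to a finite stage, and fill in the boundaries of the fibres with discs. This gives a smooth bundle $\pi\colon E\to B$ with closed 4-dimensional fibre $F$ and $\int_E\cL_2(T_\pi E)=8$. By Hirzebruch's theorem
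\[
\sigma(E)=\int_E\pi^*\cL(TB)\cdot\cL(T_\pi E)=\sigma(B)\sigma(F)+8.\qedhere
\]
\end{proof}

\subsection{Fibre integrals}

For an oriented topological block bundle, the family signature theorem \cite[Theorem 4.1]{RW} identifies $\ell(\sig(\pi))$ with the fibre integral of the 2-integral Hirzebruch class $\cL(T^s_\pi E)$. For an oriented fibration with finite Poincar\'e fibre, the diagram in the proof of \cite[Proposition 6.1]{RW} identifies its reduction modulo 8 with the fibre integral of the Brumfiel--Morgan class $l(\nu_\pi)$. Theorem \ref{thm:family} evaluates both.

\begin{corollary}
Let $\pi$ be an oriented topological block bundle over a finite complex $X$, with fibre $F$ of even dimension $d$. Then
\[
\int_\pi\cL(T^s_\pi E)\equiv\begin{cases}\sigma(F)&\text{if $d\equiv0\bmod4$}\\4c_1(\cH)&\text{if $d\equiv2\bmod4$}\end{cases}\mod 8H^*(X;\bZ_{(2)}).
\]
For an oriented fibration with finite Poincar\'e fibre, $\int_\pi l(\nu_\pi)\in H^*(X;\bZ/8)$ is given by the same formula.\qed
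\end{corollary}

\subsection{The de Rham invariant}

The following extends to Poincar\'e fibrations a consequence of \cite[Propositions 6.6 and 6.8]{RW} for topological fibre bundles.

\begin{corollary}
If $F^d\to E^{4k+1}\to B$ is an oriented fibration of Poincar\'e complexes with $d\equiv2\bmod4$, then the de Rham invariant of $E$ vanishes.
\end{corollary}

\begin{proof}
The map $\pi_{4k+1}\Ls(\bZ)\to\pi_{4k+1}\Ln(\bZ)=\bZ/2$ is an isomorphism. The complex $C^*(E)=C^*(B;C^*(F))$ is cobordant to $C^*(B;\cH[-n])$, so by Proposition \ref{prop:pairing} its de Rham invariant is $\langle\sig(\pi),[B]_\rn\rangle$. By Theorem \ref{thm:family} the class $\sig(\pi)$ is divisible by 4.
\end{proof}

\end{document}
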